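# The wild fundamental group of q-difference equations, read off from a normal form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Sauloy's two theorems on local analytic $q$-difference equations with arbitrary slopes: the description of the Galois group by a wild fundamental group, and the $q$-analogue of the Birkhoff–Malgrange–Sibuya theorem. Once real powers of $z$ are allowed, the Birkhoff–Guenther normal form respects tensor products and has only constant morphisms. The coefficients of the logarithm of its unipotent factor are then the free generators of the wild fundamental group. The integral-slope case is not assumed, and the hypothesis that $q$ has a "good value" disappears.

## 1. Statements

### 1.1 Setting and inputs

Fix $q\in\mathbb C$ with $|q|>1$ and a logarithm of $q$, which defines $q^y$. Put
$$K=\mathbb C(\{z\}),\quad \mathcal O=\mathcal O(\mathbb C^*),\quad \sigma f(z)=f(qz),\quad \mathbf e(y)=e^{2\pi iy},\quad X^g=g^{-1}Xg .$$
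Write $b\in\mathbb C^*$ as $b=\chi_1(b)\,q^{y(b)}$ with $|\chi_1(b)|=1$ and $y(b)\in\mathbb R$, and put $\chi_2(b)=\mathbf e(y(b))$. Fix an integer $r\ge1$ and put $p=q^{1/r}$, $w=z^{1/r}$, $\zeta=\mathbf e(1/r)$.

A *system* is a matrix $A\in GL_n(K)$, standing for the equation $\sigma X=AX$. A morphism $A\to A'$ is a matrix $F$ over $K$ with $\sigma(F)A=A'F$. For invertible $F$ we write $F[A]=\sigma(F)AF^{-1}$. Systems form a rigid abelian tensor category $\mathcal E$.

We use two classical facts about systems.

* **(F1) Slope filtration** [BG, S04]. Every system is isomorphic to a block upper triangular one whose diagonal blocks are pure, of rational slopes $\mu_1<\dots<\mu_k$. Morphisms respect the resulting filtrations by slopes.
* **(F2) Fuchsian reduction** [S00; PS, Ch. 12]. A pure system of slope $\mu\in\frac1r\mathbb Z$ is isomorphic over $\mathbb C(\{w\})$ to $z^\mu C$ with $C$ constant.

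The other cited inputs are Tannaka duality [DM], the vanishing of $H^1(\mathbb C^*,\mathcal O)$ [Fo, §26], and Chevalley's theorem that a closed subgroup of a linear algebraic group is the stabiliser of a line in some representation [Bo, §5].

Let $\mathcal E^r\subset\mathcal E$ consist of the systems with slopes in $\frac1r\mathbb Z$. Fix $z_0\in\mathbb C^*$. On triangular systems holomorphic and invertible on $\mathbb C^*$, define the fibre functor by $\omega(A)=\mathbb C^n$ and $\omega(F)=(\operatorname{gr}F)(z_0)$, where $\operatorname{gr}F$ is the slope-preserving part of $F$. We shall see that every system has such a model. The Galois group is $G^r=\operatorname{Aut}^\otimes(\omega|_{\mathcal E^r})$.

### 1.2 The theorems

Let $\Gamma_r$ be the group generated by a central copy $\{[x]\}$ of $\mathbb Q/\mathbb Z$ and two elements $\gamma_1,\gamma_2$, with the relation $\gamma_1\gamma_2=[1/r]\gamma_2\gamma_1$. Let $L_r$ be the free Lie algebra on the symbols
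$$\nu,\qquad \Psi_{d,c}\quad(d\ge1,\ c\in\mathbb C^*,\ 1\le|c|^{-d}<|p|).$$
The group $\Gamma_r$ acts on $L_r$ on the right. It fixes $\nu$, and
$$\Psi_{d,c}^{[x]}=\mathbf e(dx)\Psi_{d,c},\qquad \Psi_{d,c}^{\gamma_1}=\chi_1(c^{-d})\Psi_{d,c},\qquad \Psi_{d,c}^{\gamma_2}=\chi_2(c^{-d})\Psi_{d,\zeta c}. \tag{1}$$
The pair $\Pi_r=L_r\rtimes\Gamma_r$ is the *wild fundamental group* of [S, §4.6]. The symbols $\Psi_l^{(d,\beta)}$, $0\le l<d$, used there are our $\Psi_{d,c}$ with $c^{-d}\equiv\beta \pmod{p^{\mathbb Z}}$.

A representation of $\Pi_r$ is a finite-dimensional space with compatible actions of $L_r$ and $\Gamma_r$. Call an operator *unitary* if it is diagonalisable with eigenvalues of modulus $1$. A representation is *admissible* if:

* $\mathbb Q/\mathbb Z$ acts by a sum of characters $x\mapsto\mathbf e(nx)$ with $n\in\mathbb Z$;
* $\gamma_1$ and $\gamma_2$ are unitary;
* $\nu$ is nilpotent.

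Let $\operatorname{Rep}(\Pi_r)$ be the category of admissible representations.

**Theorem A** (cf. [S, Théorèmes 8 and 9]). *For every $q$ with $|q|>1$ and every $r$, there are compatible homomorphisms $\Gamma_r\to G^r$ and $L_r\to\operatorname{Lie}G^r$ with the following properties.*

1. *Restriction $\operatorname{Rep}(G^r)\to\operatorname{Rep}(\Pi_r)$ is fully faithful and bijective on objects.*
2. *Isomorphism classes in $\mathcal E^r$ correspond bijectively to those in $\operatorname{Rep}(\Pi_r)$. The Galois group of a system is the Zariski closure of the associated representation of $\Pi_r$.*
3. *The map $L_r\to\operatorname{Lie}G^r$ is injective.*

Here the Zariski closure is the smallest algebraic group that contains the image of $\Gamma_r$ and whose Lie algebra contains the image of $L_r$.

Three points of the formulation in [S] need care.

* Admissibility is not written there, but it is necessary. For instance, the character $\gamma_1\mapsto2$ comes from no system.
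* The exponent $d$ in the last formula of (1) appears in [S, Théorème 7(iii)] and is dropped in the later statements. We restore it.
* The element $\nu$ is a free generator, as in [RS] and [S, §4.6]. By part 3 it is not central, contrary to [S, §4.3].

For the second theorem, let $B_0\in GL_n(\mathbb C[z,z^{-1}])$ be block diagonal with pure blocks of increasing slopes. Let $\mathfrak G$ be the corresponding group of block unitriangular matrices. Let $\mathcal F(B_0)$ be the set of orbits of $\mathfrak G(K)$ on $B_0\mathfrak G(K)$, acting by $B\mapsto F[B]$. On $E_q=\mathbb C^*/q^{\mathbb Z}$, with projection $\operatorname{pr}$, consider the sheaf of groups
$$\Lambda(B_0)(U)=\{F\in\mathfrak G(\mathcal O(\operatorname{pr}^{-1}U)) : F[B_0]=B_0\}.$$
Put $B_0'(w)=B_0(w^r)$, a system for the base $p$.

**Theorem B** ([S, Théorème 4]). *Every class in $\mathcal F(B_0)$ has a representative $B$ holomorphic on $\mathbb C^*$. Locally on $E_q$ one has $B=F_\alpha[B_0]$ with $F_\alpha$ holomorphic and $\mathfrak G$-valued. The cocycles $(F_\alpha^{-1}F_\beta)$ and ramification define a commutative square of bijections*
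$$\begin{array}{ccc}\mathcal F(B_0)&\longrightarrow&\mathcal F(B_0')^{\zeta}\\ \downarrow&&\downarrow\\ H^1(E_q,\Lambda(B_0))&\longrightarrow&H^1(E_p,\Lambda(B_0'))^{\zeta},\end{array}$$
*where the superscript denotes fixed points under $w\mapsto\zeta w$.*

### 1.3 Previous work and what is new

For integral slopes, Theorem B is due to Ramis, Sauloy and Zhang [RSZ]. The wild fundamental group was constructed in that case by Ramis and Sauloy in three papers culminating in [RS]. They sum divergent solutions, take residues of logarithms of Stokes operators (the *$q$-alien derivations*), and prove freeness by a dévissage of non-abelian cohomology. Bugeaud [Bu] treated certain non-integral cases.

Sauloy [S] deduces both theorems from the integral-slope results by ramification. The classification part was published in [S24]. His proof of Theorem A, the only one I know, also uses a density theorem for ramification and a computation of the action of the formal Galois group on residues. It needs all Laurent coefficients of all powers of a theta function to be nonzero. This "good value" condition fails for some $q$ [S, SZ].

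Normal forms go back to Birkhoff and Guenther [BG], and Lemma 2 below is a version of the $q$-Borel argument of [RSZ]. Van der Put and Reversat [PR] classified pure systems and compared systems over $K$ with systems over $\mathcal O$. They also constructed normal forms for all slopes, with representatives stable under products. Sections 2, 3 and 5 owe much to their ideas. Theorem B can also be deduced from the description of systems by filtered bundles on $E_q$, recalled in [M] and based on [PR, RSZ], but that description contains the difficulty. The characters $\chi_1,\chi_2$ come from [S03].

What is new is the proof of Theorem A directly from a normal form (Proposition 4 and Section 4), and the validity of the presentation (1) for every $q$. This proof uses no summation, theta functions, residues or sheaf cohomology, and it reproves the integral-slope case. Theorem B is a short by-product.

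Section 6 is not needed for either theorem. It shows that for good values our generators can be replaced by the alien derivations used in [S], after a necessary correction.

## 2. Real powers of z

For $R=K$ or $\mathcal O$, put $\tilde R=\bigoplus_{0\le y<1}z^yR$. This ring has two commuting automorphisms: $\sigma$, with $\sigma z^y=q^yz^y$, and the monodromy $m$, with $mz^y=\mathbf e(y)z^y$. The fixed ring of $m$ is $R$.

A *twisted system* is a triple $(V,\gamma,A)$, where $V$ is a finite-dimensional complex space, $\gamma\in GL(V)$ is unitary, and $A\in GL(\tilde K\otimes V)$ satisfies $mA=A^\gamma$. A morphism is a matrix $F$ over $\tilde K$ with
$$\sigma(F)A=A'F,\qquad mF=\gamma'^{-1}F\gamma .$$
Ordinary systems are those with $\gamma=1$.

Write $\gamma=\mathbf e(Y)$ with $Y$ diagonalisable with real eigenvalues. Then $z^Y$ is an isomorphism from $(V,\gamma,A)$ to the ordinary system $z^Y[A]$. So twisted systems form a tensor category equivalent to $\mathcal E$, and we work in it. After fixing $\log z_0$, the functor $\omega$ extends by the same formula.

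The reason for allowing real powers is the following rigidity.

**(R)** *Let $C,C'$ be constant matrices with eigenvalues of modulus $1$. Then every solution of $\sigma(F)C=C'F$ over $\tilde K$ is constant.*

Indeed, a nonzero coefficient $F_y$ of $z^y$ satisfies $q^yF_y=C'F_yC^{-1}$. Hence $|q^y|=1$ and $y=0$.

A *pure datum* is a finite-dimensional graded space $V=\bigoplus_{\mu\in\mathbb Q}V_\mu$ with three grading-preserving operators $\gamma_1,\gamma_2,\nu$. The $\gamma_i$ are unitary, $\nu$ is nilpotent and commutes with them, and
$$\gamma_1\gamma_2=\mathbf e(\boldsymbol\mu)\gamma_2\gamma_1, \tag{2}$$
where $\boldsymbol\mu$ is multiplication by $\mu$ on $V_\mu$. A pure datum defines the twisted system $(V,\gamma_2,A_0)$ with
$$A_0=z^{\boldsymbol\mu}C,\qquad C=\gamma_1e^\nu .$$

**Lemma 1.** *Every direct sum of pure systems is isomorphic, by a slope-preserving matrix $P$, to the system of a pure datum. A graded automorphism of the latter system is constant and commutes with $\gamma_1,\gamma_2,\nu$.*

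*Proof.* Let $B$ be pure of slope $\mu$. By (F2), $P[B]=z^\mu C_1$ for some $P\in GL_n(\tilde K)$ and some constant $C_1$. Write $C_1=q^Y\gamma_1e^\nu$, where $Y,\gamma_1,\nu$ commute, $Y$ is diagonalisable with real eigenvalues, $\gamma_1$ is unitary and $\nu$ is nilpotent. Replacing $P$ by $z^{-Y}P$, we get $P[B]=z^\mu C$.

Applying $m$ gives $(mP)[B]=\mathbf e(\mu)z^\mu C$. So $\gamma_2:=P\,(mP)^{-1}$ satisfies $\sigma(\gamma_2)\,\mathbf e(\mu)C=C\gamma_2$, and it is constant by (R). Uniqueness of the Jordan decomposition gives (2) and $\nu^{\gamma_2}=\nu$.

Write $P$ as a finite sum $\sum z^yP_y$ with $0\le y<1$ and $P_y$ over $K$. Then $\gamma_2P_y=\mathbf e(-y)P_y$. So $\prod_y(\gamma_2-\mathbf e(-y))$ kills the invertible matrix $P$, and $\gamma_2$ is unitary. Since $mP=\gamma_2^{-1}P$, the matrix $P$ is the required isomorphism.

A graded automorphism is constant by (R). It therefore commutes with $\gamma_2$ and $C$, hence also with $\gamma_1$ and $\nu$. ∎

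## 3. The normal form

Fix a pure datum, and let $R$ be $K$ or $\mathcal O$. For each *level* $\delta>0$ put
$$\mathfrak n_\delta=\bigoplus_\mu\operatorname{Hom}(V_\mu,V_{\mu-\delta}),\qquad \mathfrak n_\delta(R)=\{F\in\tilde R\otimes\mathfrak n_\delta: mF=F^{\gamma_2}\}.$$
Only finitely many levels occur, and the exponents of $z$ lie in finitely many classes modulo $\mathbb Z$.

Let $W_\delta\subset\mathfrak n_\delta(R)$ consist of the elements whose exponents all lie in $[0,\delta)$. This space is finite-dimensional and does not depend on $R$. Put
$$W=\bigoplus_\delta W_\delta,\qquad \mathcal U(R)=1+\bigoplus_\delta\mathfrak n_\delta(R).$$

The operator $TF=A_0^{-1}\sigma(F)A_0$ is an automorphism of $\mathfrak n_\delta(R)$. For $X\in\mathfrak n_\delta$ and $n\in\mathbb Z$,
$$T^n(z^yX)=q^{ny+\delta n(n-1)/2}\,z^{y+n\delta}\,C^{-n}XC^n. \tag{3}$$

**Lemma 2.** *Every $H\in\mathfrak n_\delta(R)$ can be written uniquely as $(T-1)F+N$ with $F\in\mathfrak n_\delta(R)$ and $N\in W_\delta$.*

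*Proof.* Cut the exponents into the intervals $[n\delta,(n+1)\delta)$. This gives a unique expansion $H=\sum_{n\in\mathbb Z}T^nh_n$ with $h_n\in W_\delta$.

Put $\varepsilon_n=|q|^{-\delta n^2/2}$. By (3), $T^n$ multiplies the norms of coefficients in $W_\delta$ by $\varepsilon_n^{-1}$, up to a factor between $\kappa^{-|n|}$ and $\kappa^{|n|}$ for some constant $\kappa$. So such a series lies in $\mathfrak n_\delta(R)$ exactly when:

* for $R=K$: $h_n=0$ for $n\ll0$, and $\|h_n\|=O(\rho^{|n|}\varepsilon_n)$ for some $\rho>0$;
* for $R=\mathcal O$: $\|h_n\|=O(\rho^{|n|}\varepsilon_n)$ for every $\rho>0$.

For $F=\sum T^nf_n$, the equation reads $f_{n-1}-f_n=h_n$ for $n\neq0$, and $f_{-1}-f_0+N=h_0$. Since $f_n$ must tend to $0$ as $n\to\pm\infty$, the only possible solution is
$$N=\sum_kh_k,\qquad f_n=\sum_{k>n}h_k\quad(n\ge0),\qquad f_n=-\sum_{k\le n}h_k\quad(n<0).$$
It satisfies the equation. It also satisfies the growth condition, because $\varepsilon_{n+j}\le\varepsilon_n\varepsilon_j$ when $nj\ge0$, and $\sum_j\rho^{|j|}\varepsilon_j<\infty$. ∎

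**Proposition 3.** *For every $A\in A_0\,\mathcal U(R)$ there is a unique pair $(F,N)\in\mathcal U(R)\times W$ with $A=F[A_0e^N]$.*

*Proof.* Write $A=A_0U$. The equation is $T(F)e^N=UF$. Its component of level $\delta$ is
$$(T-1)F_\delta+N_\delta=U_\delta+(\text{an expression in components of lower level}).$$
Apply Lemma 2 to the levels in increasing order. ∎

A *datum* is a pure datum together with an element $N\in W$. A morphism of data is a constant linear map intertwining $\boldsymbol\mu,\gamma_1,\gamma_2,\nu,N$. The tensor product of two data has the operators $\gamma_i\otimes\gamma_i'$, while $\boldsymbol\mu,\nu,N$ follow the Leibniz rule, as in $N\otimes1+1\otimes N'$. This rule preserves levels and exponents, so the result is a datum.

**Proposition 4.** *The functor sending a datum to*
$$A=z^{\boldsymbol\mu}\gamma_1e^\nu e^{N}\qquad(\text{twisted by }\gamma_2)$$
*is a tensor equivalence from data to $\mathcal E$. Under it, $\omega$ is the functor "underlying space".*

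*Proof.* The functor is faithful and respects tensor products, by inspection. It is essentially surjective by (F1), Lemma 1 and Proposition 3.

Let $F$ be an automorphism of $A_0e^N$. By (F1), $F=F_1f$ with $F_1\in\mathcal U(K)$ and $f$ a graded automorphism of $A_0$. By Lemma 1, $f$ is a constant automorphism of the pure datum. Hence $fNf^{-1}\in W$ and
$$A_0e^N=F_1\big[A_0e^{fNf^{-1}}\big].$$
Uniqueness in Proposition 3 gives $F_1=1$ and $fNf^{-1}=N$. So $F$ is an automorphism of the datum.

For an arbitrary morphism $F:A\to A'$, apply this to the automorphism $\begin{pmatrix}1&F\\0&1\end{pmatrix}$ of $A'\oplus A$. Thus the functor is full. Since morphisms are constant and graded, $\omega(F)=F$. ∎

## 4. Proof of Theorem A

We show that a datum with slopes in $\frac1r\mathbb Z$ is the same thing as an admissible representation of $\Pi_r$.

**The pure part.** Let $[x]$ act as $\mathbf e(rx\boldsymbol\mu)$. By (2), a pure datum is then precisely an admissible action of $\Gamma_r$ and $\nu$.

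**The coefficients of $N$.** Split the coefficient of $z^y$ in $N_\delta$ into eigenvectors of $X\mapsto X^{\gamma_1}$. Label the component with eigenvalue $u$ by $b=uq^y$. This gives
$$N=\sum_{\delta>0}\ \sum_{1\le|b|<|q|^\delta}z^{y(b)}X_{\delta,b},$$
where
$$X_{\delta,b}^{[x]}=\mathbf e(r\delta x)X_{\delta,b},\qquad X_{\delta,b}^{\gamma_1}=\chi_1(b)X_{\delta,b},\qquad X_{\delta,b}^{\gamma_2}=\chi_2(b)X_{\delta,\mathbf e(-\delta)b}. \tag{4}$$
The first relation says that $X_{\delta,b}\in\mathfrak n_\delta$, and the second holds by definition. By (2), conjugation by $\gamma_2$ sends the $u$-eigenspace of $\mathfrak n_\delta$ to the $\mathbf e(-\delta)u$-eigenspace. So the third relation is equivalent to $mN=N^{\gamma_2}$.

Conversely, take any family in $\operatorname{End}V$, indexed by $\delta\in\frac1r\mathbb Z_{>0}$ and $1\le|b|<|q|^\delta$, that satisfies (4). If $X_{\delta,b}\ne0$, then $\delta$ is a difference of slopes, and $\chi_1(b)$ and $\chi_2(b)^r$ are eigenvalues of conjugation by $\gamma_1$ and $\gamma_2^r$. Since $0\le y(b)<\delta$, only finitely many pairs $(\delta,b)$ qualify. So the family comes from a unique $N\in W$.

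**A change of basis.** Choose any nonzero constants $\lambda_{d,j}$, for instance all equal to $1$, and put
$$\Psi_{d,c}=\sum_{j=0}^{d-1}\lambda_{d,j}\,c^{\,j}\,X_{d/r,\;c^{-d}p^j}. \tag{5}$$
Each $b$ with $1\le|b|<|p|^d$ is uniquely $b_0p^j$ with $1\le|b_0|<|p|$ and $0\le j<d$. As $c$ runs over the $d$ solutions of $c^{-d}=b_0$, the Vandermonde matrix $(c^j)$ is invertible. So (5) is an invertible change of generators.

Since $\chi_1(p)=1$ and $\chi_2(p)=\zeta$, it transforms the relations (4) into the relations (1). For example,
$$\Psi_{d,c}^{\gamma_2}=\chi_2(c^{-d})\sum_j\lambda_{d,j}(\zeta c)^jX_{d/r,\,(\zeta c)^{-d}p^j}=\chi_2(c^{-d})\Psi_{d,\zeta c}.$$

These identifications respect morphisms and tensor products. With Proposition 4 and Tannaka duality we obtain tensor equivalences
$$\operatorname{Rep}(\Pi_r)\longrightarrow\mathcal E^r\longrightarrow\operatorname{Rep}(G^r), \tag{6}$$
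whose composite preserves underlying spaces and linear maps.

**Part 1.** Elements of $\Gamma_r$ act as tensor automorphisms of $\omega$, and elements of $L_r$ act as tensor derivations. This defines the homomorphisms to $G^r$ and $\operatorname{Lie}G^r$. By construction, (6) followed by restriction is the identity. So restriction is an equivalence and is surjective on objects. If two representations have the same restriction, the identity map intertwines them by fullness, so they are equal.

**Part 2.** The bijection is given by (6). Let $G(A)$ be the Galois group of a system, that is, the image of $G^r$. Let $H\subset G(A)$ be the Zariski closure of the representation of $\Pi_r$. By Chevalley's theorem, $H$ is the stabiliser of a line in a representation of $G(A)$. This line is an admissible subrepresentation for $\Pi_r$, so it is $G^r$-stable by part 1. Hence $H=G(A)$.

**Part 3.** A nonzero $\xi\in L_r$ lies in the tensor algebra on a finite-dimensional $\Gamma_r$-stable space spanned by generators. Truncate that algebra above the degree of $\xi$. Let these generators act by left multiplication, the other generators by $0$, and $g\in\Gamma_r$ by $v\mapsto v^{g^{-1}}$. This representation is admissible, and $\xi\cdot1\neq0$. ∎

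## 5. Proof of Theorem B

Let $\mathcal F_R$ be the set of orbits of $\mathfrak G(R)$ on $B_0\mathfrak G(R)$, so that $\mathcal F_K=\mathcal F(B_0)$.

**Step 1: $\mathcal F_K\cong\mathcal F_{\mathcal O}$.** Consider a germ $F$ of a morphism between systems $B,B'$ that are holomorphic and invertible on $\mathbb C^*$. It extends to $\mathbb C^*$, because the equation $\sigma F=B'FB^{-1}$ multiplies its radius of convergence by $|q|$.

Take $P$ with $P[B_0]=A_0$ as in Lemma 1. By the same argument, $P^{\pm1}$ has entries in $\tilde{\mathcal O}$ as well as in $\tilde K$. Conjugation by $P$ identifies $\mathfrak G(R)$ with $\mathcal U(R)$. By Proposition 3, the matrices
$$B_N=P^{-1}[A_0e^N],\qquad N\in W,$$
form a set of representatives for both $\mathcal F_K$ and $\mathcal F_{\mathcal O}$. By the extension property, the resulting bijection can be computed from any representative holomorphic on $\mathbb C^*$.

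**Step 2: $\mathcal F_{\mathcal O}\cong H^1(E_q,\Lambda(B_0))$.** Let $B\in B_0\mathfrak G(\mathcal O)$. The preimage of a small disc $U_\alpha\subset E_q$ is a disjoint union $\bigsqcup_nq^nD$. Put $F_\alpha=1$ on $D$, and extend it by $\sigma F_\alpha=BF_\alpha B_0^{-1}$. Then $F_\alpha[B_0]=B$. The class of the cocycle $(F_\alpha^{-1}F_\beta)$ depends only on the orbit of $B$.

Suppose that $B$ and $\hat B$ give the same class. On a common cover, $\hat F_\alpha^{-1}\hat F_\beta=h_\alpha^{-1}F_\alpha^{-1}F_\beta h_\beta$ for sections $h_\alpha$ of $\Lambda(B_0)$. The matrices $F_\alpha h_\alpha\hat F_\alpha^{-1}$ then glue to an element of $\mathfrak G(\mathcal O)$ taking $\hat B$ to $B$. This proves injectivity.

Conversely, view a cocycle $(g_{\alpha\beta})$ of $\Lambda(B_0)$ as a $\mathfrak G$-valued cocycle on $\mathbb C^*$. The lowest nonzero level of $g_{\alpha\beta}-1$ is an additive cocycle. It equals $f_\beta-f_\alpha$, since $H^1(\mathbb C^*,\mathcal O)=0$. Replacing $g_{\alpha\beta}$ by $(1+f_\alpha)g_{\alpha\beta}(1+f_\beta)^{-1}$ removes that level. By induction, the original cocycle is $F_\alpha^{-1}F_\beta$. The matrices $F_\alpha[B_0]$ agree on overlaps and glue to the required $B$. This proves surjectivity.

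**Step 3: ramification.** The same $P$ and $A_0$ serve for $B_0'$, with monodromy $m^r$ and pure datum $(r\boldsymbol\mu,\gamma_1,\gamma_2^r,\nu)$. So $\mathcal F(B_0')$ has representatives $B_N$ with $N\in W'$. Here $W'$ is defined like $W$, with the weaker condition $m^rN=N^{\gamma_2^r}$.

The substitution $w\mapsto\zeta w$ is $m$. From $mP=\gamma_2^{-1}P$ and $mA_0=A_0^{\gamma_2}$ we get
$$mB_N=B_{\gamma_2(mN)\gamma_2^{-1}}.$$
By uniqueness of representatives, the class of $B_N$ is fixed exactly when $mN=N^{\gamma_2}$, that is, when $N\in W$. So the top arrow is bijective.

The cocycle construction commutes with the substitutions $z=w^r$ and $w\mapsto\zeta w$. Hence the square commutes, and Steps 1 and 2, for $q$ and for $p$, make both vertical arrows bijective. The bottom arrow is therefore bijective too. ∎

## 6. Comparison with the alien derivations

On $\Gamma_r$ and $\nu$, our homomorphisms are those of [S]. Indeed, in the notation of [S, §4.4], an irreducible system is carried to $az^{d/r}D_r$ by a matrix $F$ with $mF=T_r^dF$. Lemma 1 with $P=z^{-y(a)}F$ gives $\gamma_1=\chi_1(a)D_r$ and $\gamma_2=\chi_2(a)T_r^{-d}$. A constant unipotent system $U$ gives $\gamma_i=1$ and $\nu=\log U$. These are Sauloy's formulas. It remains to compare the other generators.

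**Definition of the residues.** Index levels by $d=r\delta$. Put
$$\theta(w)=\sum_np^{-n(n+1)/2}w^n,\qquad \theta(w)^d=\sum_nt_n^{(d)}w^n,$$
so that $\sigma\theta=w\theta$. The base $p$ is *good* if no $t_n^{(d)}$ vanishes. This is the base to which [S, §4.5.4] applies its hypothesis.

The *sum in the direction* $s\in\mathbb C^*$ is the solution of $F_s[A_0]=A_0e^N$ of the form
$$F_s=\sum_{d\ge0}\theta(w/s)^{-d}H_d,$$
where $H_0=1$ and, for $d\geq1$, $H_d\in\tilde{\mathcal O}\otimes\mathfrak n_{d/r}$ satisfies $m^rH_d=H_d^{\gamma_2^r}$. The equation $T(F_s)=e^NF_s$ reads
$$s^d\,C^{-1}\sigma(H_d)C-H_d=\sum_{k=1}^d\theta(w/s)^k(e^N)_kH_{d-k}. \tag{7}$$
It is solved coefficientwise by inverting $s^dq^y\operatorname{Ad}(C^{-1})-1$. For $s$ outside finitely many $p^{\mathbb Z}$-orbits, these inverses exist and are bounded in $y$, locally uniformly in $s$. So $F_s$ exists, is unique, and is meromorphic in $s$.

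Let $\mathfrak n_{d,c}\subset\mathfrak n_{d/r}$ be the subspace on which conjugation by $\gamma_1$ and by $\gamma_2^r$ acts as $\chi_1(c^{-d})$ and $\chi_2(c^{-d})^r$. Given a base direction $s_0$, the alien derivation $\Delta_{d,c}$ of [RS, S] is the component in $\mathfrak n_{d,c}$ of
$$\operatorname*{Res}_{s=c}\ \log\big(F_{s_0}^{-1}F_s\big)(z_0)\,\frac{ds}s .$$
With $w_0=z_0^{1/r}$, normalise it as
$$D_{d,c}=d\,z_0^{-y(c^{-d})}\,\theta(w_0/c)^d\,\Delta_{d,c}.$$
The theta factor is Sauloy's normalisation, with the exponent $d$ restored. The other factor is invariant under $c\mapsto\zeta c$, so it does not affect (1).

For a given system this defines $D_{d,c}$ for generic base points, as a meromorphic function of $(s_0,\log z_0)$. At a pole we take the constant term of the iterated Laurent expansion, a linear operation that affects nothing below. By uniqueness, $F_s$ is functorial and multiplicative in tensor products. Hence $D_{d,c}\in\operatorname{Lie}G^r$.

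**Lemma 5.** *Take $\lambda_{d,j}=t^{(d)}_{-j}$ in (5). Then*
$$D_{d,c}=\Psi_{d,c}+\sum_{j=0}^{d-1}Q_{d,c,j}(\operatorname{ad}\nu)\,X_{d/r,\,c^{-d}p^j}+S_{d,c}.$$
*Here the $Q_{d,c,j}$ are polynomials without constant term. The term $S_{d,c}$ depends only on the levels of $N$ below $d$, and vanishes when they do.*

*Proof.* Discard the terms that involve lower levels of $N$. The level $d$ part of the logarithm is then $\theta(w_0/s)^{-d}H_d(z_0)$, up to a term independent of $s$. Equation (7) gives
$$H_d=\sum_{b,n}t_n^{(d)}s^{-n}w^nz^{y(b)}\big(s^dbp^ne^{-\operatorname{ad}\nu}-1\big)^{-1}X_{d/r,b}. \tag{8}$$
A term has a pole at $s=c$ only if $b=c^{-d}p^j$ and $n=-j$, with $0\le j<d$. For such a term, $w^nz^{y(b)}=z^{y(c^{-d})}$ and $X_{d/r,b}\in\mathfrak n_{d,c}$. Expand in powers of the nilpotent operator $\operatorname{ad}\nu$. The constant term gives $\Psi_{d,c}$, because $((s/c)^d-1)^{-1}ds/s$ has residue $1/d$ at $c$. ∎

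In particular, $D_{d,c}=\Psi_{d,c}$ on all systems with two slopes and $\nu=0$.

**A necessary correction.** The $D_{d,c}$ satisfy the first two relations of (1) by definition. The third is asserted in [S, Théorème 7(iii)], but it can fail when $\nu\neq0$.

To see this, take a datum with $[\nu,\Psi_{1,c}]\ne0$ and $(\operatorname{ad}\nu)^2\Psi_{1,c}=0$. The tensor algebra of Section 4, truncated above degree $2$, provides one. Formula (8) gives
$$D_{1,c}=\Psi_{1,c}+\ell(w_0/c)\,[\nu,\Psi_{1,c}],\qquad \ell(x)=x\theta'(x)/\theta(x).$$
The third relation would force $\ell(w_0/c)=\ell(w_0/(\zeta c))$. This is false for $r>1$ and generic $z_0$, since the poles of $\ell$ form the single orbit $-p^{\mathbb Z}$.

We therefore average. On families $(Z_c)$ with $Z_c\in\mathfrak n_{d,c}$, define
$$(\iota Z)_{\zeta c}=\chi_2(c^d)\,Z_c^{\gamma_2}.$$
Then $\iota^r=1$, and the fixed space $\mathcal Y_d$ of $\iota$ consists of the families that satisfy (1). Put
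$$\bar D=\frac1r\sum_{k=0}^{r-1}\iota^kD .$$
These elements of $\operatorname{Lie}G^r$ satisfy (1). They equal $D$ on every system where $D$ satisfies (1), and in particular always when $r=1$.

**Theorem C.** *If $p$ is good, Theorem A also holds for the homomorphism that sends the generator $\Psi_{d,c}$ to $\bar D_{d,c}$.*

*Proof.* Fix a pure datum. Since the $\lambda_{d,j}=t^{(d)}_{-j}$ are nonzero, Section 4 shows that $N_d\mapsto\Psi_d=(\Psi_{d,c})_c$ is an isomorphism $W_{d/r}\to\mathcal Y_d$. By Lemma 5,
$$\bar D_d=(1+J\circ\operatorname{ad}\nu)\,\Psi_d+(\text{a function of lower levels}),$$
where $J\in\operatorname{End}\mathcal Y_d$ commutes with the nilpotent operator $\operatorname{ad}\nu$. So $1+J\circ\operatorname{ad}\nu$ is invertible. By induction on $d$, the map $N\mapsto\bar D(N)$ is a bijection from $W$ onto $\bigoplus_d\mathcal Y_d$. Thus restriction is bijective on objects.

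Suppose that an automorphism $f$ of the pure datum commutes with $\bar D(N)$. Then
$$\bar D(fNf^{-1})=f\bar D(N)f^{-1}=\bar D(N),$$
so $f$ commutes with $N$. The block matrix used in Proposition 4 extends this to all morphisms, so restriction is fully faithful. Parts 2 and 3 follow from part 1 as in Section 4. ∎

## References

* [BG] G. D. Birkhoff, P. E. Guenther, Note on a canonical form for the linear $q$-difference system, *Proc. Nat. Acad. Sci. USA* 27 (1941), 218–222.
* [Bo] A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.
* [Bu] V. Bugeaud, Local Galois group of irregular $q$-difference equations, *Ann. Inst. Fourier* 68 (2018), 901–964.
* [DM] P. Deligne, J. S. Milne, Tannakian categories, in *Lecture Notes in Math.* 900, Springer, 1982, 101–228.
* [Fo] O. Forster, *Lectures on Riemann Surfaces*, Springer, 1981.
* [M] T. Mochizuki, Doubly periodic monopoles and $q$-difference modules, arXiv:1902.03551.
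* [PR] M. van der Put, M. Reversat, Galois theory of $q$-difference equations, *Ann. Fac. Sci. Toulouse Math.* 16 (2007), 665–718.
* [PS] M. van der Put, M. F. Singer, *Galois Theory of Difference Equations*, Lecture Notes in Math. 1666, Springer, 1997.
* [RS] J.-P. Ramis, J. Sauloy, The $q$-analogue of the wild fundamental group and the inverse problem of the Galois theory of $q$-difference equations, *Ann. Sci. Éc. Norm. Supér.* 48 (2015), 171–226.
* [RSZ] J.-P. Ramis, J. Sauloy, C. Zhang, *Local Analytic Classification of $q$-Difference Equations*, Astérisque 355, 2013.
* [S] J. Sauloy, Théorie analytique locale des équations aux $q$-différences de pentes arbitraires, arXiv:2006.03237.
* [S00] J. Sauloy, Systèmes aux $q$-différences singuliers réguliers: classification, matrice de connexion et monodromie, *Ann. Inst. Fourier* 50 (2000), 1021–1071.
* [S03] J. Sauloy, Galois theory of Fuchsian $q$-difference equations, *Ann. Sci. École Norm. Sup.* 36 (2003), 925–968.
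* [S04] J. Sauloy, La filtration canonique par les pentes d'un module aux $q$-différences et le gradué associé, *Ann. Inst. Fourier* 54 (2004), 181–210.
* [S24] J. Sauloy, Classification analytique locale des équations aux $q$-différences de pentes arbitraires, *Ann. Fac. Sci. Toulouse Math.* 33 (2024), 647–679.
* [SZ] J. Sauloy, C. Zhang, On the vanishing of coefficients of the powers of a theta function, arXiv:2007.16092.
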